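\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wt}{\operatorname{wt}}

\title[Generators of integral quantized coordinate rings]{Generators of integral quantized coordinate rings of reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

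\begin{abstract}
Let $G$ be a connected reductive group. We prove that Lusztig's form of the quantized coordinate ring of $G$ is generated by generalized minors over $\Z[q,q^{-1}]$ if and only if $G$ has no direct factor $\mathrm{SO}_{2n+1}$ with $n\geq 1$. The same criterion holds after specializing $q$ to any unit of any non-zero commutative ring. For simply connected simple $G$, it follows that the quantized coordinate ring over $\Z[q^{\pm1/2}]$ and the coordinate ring over $\Z$ coincide with their cluster algebras in every type, including $G_2$, $F_4$, and $E_8$.
\end{abstract}

\maketitle

\section{Introduction}

The generalized minors of Fomin and Zelevinsky \cite{FZ99} are the matrix coefficients between extremal weight vectors of a simple module. For a simply connected simple complex group $G$, they supply the initial seeds of the cluster algebra of \cite{BFZ05} and of its quantization \cite{BZ05}. Write $\mathcal{A}$ for this cluster algebra, with frozen variables not inverted, and $\mathcal{U}$ for its upper cluster algebra. Building on \cite{QY}, Oya, Qin and Yakimov \cite{OQY} identified $\mathcal{U}$ with the coordinate ring of $G$ over $\Z$, and with the quantized coordinate ring over $\Z[q^{\pm1/2}]$. To obtain the same statements for $\mathcal{A}$, it is enough to show that generalized minors generate these rings.

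Over $\mathbb{C}$, generation follows from the existence of minuscule representations outside types $G_2$, $F_4$, and $E_8$ \cite[Proposition 2.2]{IOS23}. Oya \cite{Oya} proved it for $G_2$ and $E_8$, and Desmet and Dey \cite{DD} for $F_4$. Less is known over smaller rings. By \cite{OQY}, quantum minors generate over $\Z[q^{\pm1/2}]$ outside these three types, over $\Z[q^{\pm1/2},(q^2+1)^{-1}]$ in type $G_2$, and over $\Q(q^{1/2})$ in type $E_8$. At $q=1$, the same paper treats $G_2$ over $\Z[\frac12]$ and $E_8$ over $\Z$. For $F_4$, Dey \cite{Dey} proved the quantum statement over $\Q(q)$, and the integral question is left open in \cite[Remark 2]{DD} even at $q=1$.

We show that no denominators are needed in any type, and we determine all reductive groups for which generation holds. Put $A:=\Z[q,q^{-1}]$ and let $\cO_A(G)$ be Lusztig's $A$-form of the quantized coordinate ring. For a commutative $A$-algebra $\Bbbk$, put $\cO_\Bbbk(G):=\Bbbk\otimes_A\cO_A(G)$. When $q$ maps to $1$, this is the coordinate ring of the split group scheme over $\Bbbk$ with the root datum of $G$ \cite{Lus09}.

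\begin{theoA}\label{th:main}
Let $G$ be a connected reductive complex group and let $\Bbbk$ be any non-zero commutative $\Z[q,q^{-1}]$-algebra. Then $\cO_\Bbbk(G)$ is generated by generalized minors over $\Bbbk$ if and only if $G$ has no direct factor isomorphic to $\mathrm{SO}_{2n+1}$ with $n\geq1$.

In particular, for every simply connected simple $G$, generalized minors generate $\cO_A(G)$ over $\Z[q,q^{-1}]$ and $\cO_\Z(G)$ over $\Z$.
\end{theoA}

Here $\mathrm{SO}_3=\mathrm{PGL}_2$. The theorem includes all characteristics and all roots of unity. Together with \cite{OQY}, it gives $\cO(G)=\mathcal{A}=\mathcal{U}$ over $\Z[q^{\pm1/2}]$ and over $\Z$ for every simply connected simple $G$ (Corollary~\ref{cor:cluster}).

\subsection*{Strategy of the proof}
As in the earlier papers, the main point is to express all matrix coefficients of the quasi-minuscule module $V_s$ through its minors. The braiding argument of \cite{OQY,Dey} requires division by a non-unit of $A$. We start instead from an idea of \cite{DD}, which is to use the adjoint module inside $V_s\otimes V_s$. We work with a constituent $V(\lambda)$ of $V_s\otimes V_s$ that is the adjoint module in the non-simply laced types, but is larger in the simply laced ones. For $E_8$ it has dimension $3875$.

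Quadratic expressions in the minors of $V_s$ give the coefficients $C(\xi,v)$ of $V(\lambda)$ with $v$ extremal and $\xi$ in a certain submodule $\cL\subseteq V(\lambda)^*$ (Proposition~\ref{prop:seed}). Over $A$ this submodule can be proper. However, the discrepancy disappears in high Cartan powers (Proposition~\ref{prop:ample}). This is a quantum analog of the fact that a very ample linear system generates the section ring in large degrees. We therefore obtain all the extremal columns of $V(n\lambda)$ for large $n$. A rank one argument then moves $n\lambda$ into the interior of the dominant chamber (Proposition~\ref{prop:spread}). Finally, products of a lowest and a highest column of regular weight contain the zero-weight columns of $V_s$.

\section{Preliminaries and Background}

\noindent Our reference for quantum groups is \cite{Lus93}. Let $X$ and $Y$ be the character and cocharacter lattices of a maximal torus of $G$. We write $\Phi\subseteq X$ for the root system, $\alpha_i$ and $h_i=\alpha_i^\vee$ ($i\in I$) for the simple roots and coroots, $Q$ for the root lattice, and $X_+$ for the dominant weights. The Weyl group $W$ has simple reflections $s_i$ and longest element $w_0$. We normalize the $W$-invariant form on $\mathbb{R}\Phi$ so that the short roots of each irreducible component have squared length $2$. All roots of a simply laced component count as short. Then
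\begin{equation}\label{eq:short}
\gamma(h_i)\in\{0,\pm1\}\quad\text{for every short root }\gamma\neq\pm\alpha_i.
\end{equation}

We regard $A_1$ as $B_1$ and $C_2$ as $B_2$. The group $G$ has a direct factor $\mathrm{SO}_{2n+1}$ for some $n\geq 1$ exactly when some coroot lies in $2Y$. Indeed, if $\alpha^\vee\in2Y$, then $\alpha^\vee$ is even on all roots, so $\alpha$ is one of the short roots $\pm\epsilon_1,\dots,\pm\epsilon_n$ of a component of type $B_n$. The projection $\mu\mapsto\frac12\sum_k\mu(\epsilon_k^\vee)\epsilon_k$ of $X$ then splits off the root datum of $\mathrm{SO}_{2n+1}$. The converse is clear.

Let $U_q$ be the quantized enveloping algebra of the root datum over $\Q(q)$. It has generators $E_i,F_i,K_y$ ($i\in I$, $y\in Y$), antipode $S$, and coproduct
\[
E_i\mapsto E_i\otimes1+K_i\otimes E_i,\quad F_i\mapsto F_i\otimes K_i^{-1}+1\otimes F_i,\quad K_y\mapsto K_y\otimes K_y,
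\]
where $K_i:=K_{(\alpha_i,\alpha_i)h_i/2}$. Let $U_A$ be the Hopf $A$-subalgebra generated by the $K_y$ and the divided powers $E_i^{(n)},F_i^{(n)}$, and let $U_A^-$ be the subalgebra generated by the $F_i^{(n)}$. The symbol $\doteq$ means equality up to a unit $\pm q^k$ of $A$.

\subsection*{Representations of $U_A$}
All $U_q$-modules are finite-dimensional of type $1$. For $\lambda\in X_+$, let $V_q(\lambda)$ be the simple module with highest weight vector $v_\lambda$, and let $V(\lambda):=U_A^-v_\lambda$ be its \emph{integral form}. Tensor products and duals of integral forms are taken over $A$. We view a dual $M^*$ as a right $U_A$-module by $(\xi x)(v):=\xi(xv)$, and we grade it by $M^*_\mu:=(M_\mu)^*$.

For $\mu\in W\lambda$, the weight space $V(\lambda)_\mu$ is spanned by a single canonical basis vector $v_\mu$, whose dual functional we denote by $f_\mu$. Thus $v_\mu$ and $f_\mu$ are defined for every $\mu\in X$. If $n=\mu(h_i)\geq0$, then $E_iv_\mu=0$, $F_i^{(n)}v_\mu=v_{s_i\mu}$, and $E_i^{(n)}v_{s_i\mu}=v_\mu$. If also $n'=\mu'(h_i)\geq0$, then
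\begin{equation}\label{eq:move}
F_i^{(n+n')}(v_\mu\otimes v_{\mu'})\doteq v_{s_i\mu}\otimes v_{s_i\mu'}.
\end{equation}

The next three lemmas collect the known results that we need.

\begin{lemma}\label{lem:lus}
Let $\lambda,\lambda'\in X_+$.
\begin{enumerate}
\item Let $M=V(\lambda_1)\otimes\dots\otimes V(\lambda_r)$. Let $M[\geq\lambda]$ be the intersection of $M$ with the sum of the isotypic components of $\Q(q)\otimes M$ of highest weights $\geq\lambda$, and define $M[>\lambda]$ likewise. Then $M[\geq\lambda]$ is an $A$-direct summand of $M$, and $M[\geq\lambda]/M[>\lambda]\cong V(\lambda)^{\oplus m}$, where $m$ is the multiplicity of $V_q(\lambda)$.
\item The $U_A$-module $V(-w_0\lambda)\otimes V(\lambda')$ is generated by $v_{-\lambda}\otimes v_{\lambda'}$. Let $v$ be a vector of weight $\lambda'-\lambda$ in a $U_q$-module such that, for all $i$, we have $E_i^{(a)}v=0$ for $a>\lambda(h_i)$ and $F_i^{(a)}v=0$ for $a>\lambda'(h_i)$. Then there is a $U_A$-linear map sending $v_{-\lambda}\otimes v_{\lambda'}$ to $v$.
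\item There is a $U_A$-linear map $V(\lambda')\otimes V(\lambda)\to V(\lambda)\otimes V(\lambda')$ sending $v_{\lambda'}\otimes v_\lambda$ to $v_\lambda\otimes v_{\lambda'}$, whose transpose sends $\xi\otimes\eta$ into $\eta U_A\otimes\xi U_A$ for all homogeneous $\xi,\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), see \cite[\S\S27.1--27.3]{Lus93}, and for (2), see \cite[\S23.3]{Lus93}. The map in (3) is a multiple of the braiding \cite[32.1.5]{Lus93}, since the quasi-$R$-matrix is integral \cite[24.1.6]{Lus93}.
\end{proof}

By Lemma~\ref{lem:lus}(1), the map $V(\lambda+\lambda')\to V(\lambda)\otimes V(\lambda')$ with $v_{\lambda+\lambda'}\mapsto v_\lambda\otimes v_{\lambda'}$ is split injective over $A$. Its transpose is the \emph{Cartan product}
\[
V(\lambda)^*\otimes V(\lambda')^*\to V(\lambda+\lambda')^*,\qquad \xi\otimes\eta\mapsto\xi\eta,
\]
which is associative, $U_A$-linear, and surjective. Products of subspaces always mean $A$-spans of products. For graded $U_A$-submodules $\cL\subseteq V(\lambda)^*$ and $\cL'\subseteq V(\lambda')^*$, Lemma~\ref{lem:lus}(3) gives
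\begin{equation}\label{eq:comm}
\cL\cL'=\cL'\cL.
\end{equation}

\begin{lemma}\label{lem:paths}
Let $\mathbf{B}$ be the canonical basis of $V(\lambda)$, with dual basis $\{b^*\}$. There is a set of pairs in $\mathbf{B}\times\mathbf{B}$, called standard, with the following properties.
\begin{enumerate}
\item If $(b,b')$ is not standard, then $b^*b'^*$ is an $A$-linear combination of products $c^*c'^*$ with $c,c'\in\mathbf{B}$ and $\wt c>\wt b$.
\item There are maps $\phi,\psi\colon\mathbf{B}\to W\lambda$ and a partial order $\preceq$ on $W\lambda$ such that $\phi(b)\preceq\psi(b)$, with equality only if $b=v_{\phi(b)}$, and such that $\psi(b)\preceq\phi(b')$ for every standard pair $(b,b')$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite[27.3.2]{Lus93}, $V(\lambda)\otimes V(\lambda)$ is a based module with basis
\[
b\diamond b'\in b\otimes b'+\sum_{\wt c<\wt b}q^{-1}\Z[q^{-1}]\,c\otimes c'.
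\]
Call $(b,b')$ standard if $b\otimes b'$ lies in the crystal component of $v_\lambda\otimes v_\lambda$. The corresponding elements $b\diamond b'$ span $V(2\lambda)$ \cite[27.1.7]{Lus93}. For any other pair, the functional dual to $b\diamond b'$ therefore vanishes on $V(2\lambda)$. It lies in $b^*\otimes b'^*+\sum_{\wt c>\wt b}A\,c^*\otimes c'^*$, which proves (1).

The crystal $\mathbf{B}$ is isomorphic to the crystal of Lakshmibai--Seshadri paths of shape $\lambda$ \cite{Kas96}, and tensor product corresponds to concatenation \cite{Lit95}. The successive directions of such a path form a strictly monotone sequence in the Bruhat order on $W\lambda$. A path with only one direction $\mu$ corresponds to $v_\mu$. A standard pair concatenates to a Lakshmibai--Seshadri path of shape $2\lambda$. Thus (2) holds with $\phi(b),\psi(b)$ the two end directions of the path of $b$.
\end{proof}

Let $\cN$ be the graded dual of $U_A^-$, with the product dual to the twisted coproduct of \cite[\S1.2]{Lus93}. For $\xi\in V(\lambda)^*$, define $\overline\xi\in\cN$ by $\overline\xi(x):=\xi(xv_\lambda)$. The map $\xi\mapsto\overline\xi$ is injective on each $V(\lambda)^*$. By \cite[1.2.11, 3.1.5]{Lus93}, for homogeneous $\xi$ and $\eta$ we have
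\begin{equation}\label{eq:bar}
\overline{\xi\eta}\doteq\overline\eta\;\overline\xi,\qquad \overline{f_\lambda}=1.
\end{equation}
A reduced word $(i_1,\dots,i_p)$ for $w_0$ orders the positive roots as $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. It also gives root vectors $F_{\beta_k}=T_{i_1}\cdots T_{i_{k-1}}(F_{i_k})$. Here the $T_i$ are Lusztig's braid operators, in the convention of \cite[\S38.2]{Lus93} transported to the negative part.

\begin{lemma}\label{lem:pbw}
The monomials $F_{\beta_1}^{(c_1)}\cdots F_{\beta_p}^{(c_p)}$ form an $A$-basis of $U_A^-$. If $x_\beta\in\cN$ is dual to $F_\beta$, then the element dual to this monomial is a unit times the product of the $x_{\beta_k}^{c_k}$ in a suitable order.
\end{lemma}
\begin{proof}
The first statement is in \cite[\S41.1]{Lus93}. The second follows from the orthogonality of this basis and the formula for its norms \cite[38.2.3, 1.4.4]{Lus93}.
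\end{proof}

\subsection*{Coordinate rings}
Write $C(\xi,v)\in U_q^*$ for the matrix coefficient $x\mapsto\xi(xv)$, so that $C(\xi,v)C(\xi',v')=C(\xi\otimes\xi',v\otimes v')$. The algebra of all matrix coefficients is graded by the weight of $\xi$ (the \emph{row weight}) and the weight of $v$ (the \emph{column weight}). Lusztig's form $\cO_A(G)$ is the $A$-span of the homogeneous matrix coefficients that map $U_A$ into $A$; see \cite{Lus09} and \cite[Section 2.3]{OQY}.

For $\lambda\in X_+$ and $\mu,\nu\in W\lambda$, the \emph{generalized minor} $\Delta_{\mu,\nu}$ and the \emph{extremal column} $\cC_\nu$ are
\[
\Delta_{\mu,\nu}:=C(f_\mu,v_\nu),\qquad \cC_\nu:=\{C(\xi,v_\nu)\mid\xi\in V(\lambda)^*\}.
\]
By \eqref{eq:move}, for $w\in W$, $\xi\in V(\lambda)^*$, and $\eta\in V(\lambda')^*$ we have
\begin{equation}\label{eq:cartan}
C(\xi\eta,v_{w(\lambda+\lambda')})\doteq C(\xi,v_{w\lambda})\,C(\eta,v_{w\lambda'}).
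\end{equation}
In particular, $\cC_{w(\lambda+\lambda')}=\cC_{w\lambda}\cC_{w\lambda'}$.

\begin{lemma}\label{lem:columns}
Let $\lambda,\lambda'$, and $v$ be as in Lemma~\ref{lem:lus}(2). If $C(\xi,v)\in\cO_A(G)$, then $C(\xi,v)\in\cC_{-\lambda}\cC_{\lambda'}$.
\end{lemma}
\begin{proof}
Let $\pi$ be the map of Lemma~\ref{lem:lus}(2). Its image is $U_Av$, so $\xi\circ\pi$ takes values in $A$. Now use $C(\xi,v)=C(\xi\circ\pi,v_{-\lambda}\otimes v_{\lambda'})$.
\end{proof}

\section{Main results}

We begin with two propositions that hold for every dominant weight. Say that a subset $\cL\subseteq V(\lambda)^*$ \emph{detects} $v\in V(\lambda)$ if $\xi(v)$ is a unit of $A$ for some $\xi\in\cL$.

\begin{prop}\label{prop:ample}
Let $\cL\subseteq V(\lambda)^*$ be a graded $U_A$-submodule containing $f_\lambda$. Assume that $\cL$ detects $F_jv_\mu$ whenever $\mu\in W\lambda$ and $\mu(h_j)>0$. Then $\cL^n=V(n\lambda)^*$ for all sufficiently large $n$.
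\end{prop}

\begin{proof}
Put $R_n:=V(n\lambda)^*$ and $\ell:=|W\lambda|$. We first find $m\geq1$ such that
\begin{equation}\label{eq:local}
R_\ell\, f_\lambda^m\subseteq\cL^{\ell+m}.
\end{equation}
Let $\Psi$ be the set of positive roots $\beta$ with $\lambda(\beta^\vee)>0$. The other positive roots belong to a standard Levi subsystem, so we can choose the reduced word in Lemma~\ref{lem:pbw} in such a way that they come last. Their root vectors kill $v_{n\lambda}$. Hence, for every $\xi\in R_n$, the element $\overline\xi$ is a combination of dual basis elements involving only the $x_\beta$ with $\beta\in\Psi$.

Let $\beta\in\Psi$, and write $\beta=w\alpha_j$ and $F_\beta=T_w(F_j)$. Then $\mu:=w^{-1}\lambda$ satisfies $\mu(h_j)>0$, and $T_w^{-1}(F_\beta v_\lambda)\doteq F_jv_\mu$. On any given vector, $T_w^{-1}$ acts by an element of $U_A$. Since $\cL$ is a graded submodule, there is $\xi\in\cL$ of weight $\lambda-\beta$ with $\xi(F_\beta v_\lambda)=1$. By Lemma~\ref{lem:pbw}, $\overline\xi-x_\beta$ is a polynomial over $A$ in the $x_{\beta'}$ with $\beta'\in\Psi$ of smaller height than $\beta$.

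By \eqref{eq:bar}, the images $\overline{\cL^n}$ increase with $n$, and their union is a subalgebra of $\cN$. By induction on the height, it contains every $x_\beta$ with $\beta\in\Psi$, and so it contains $\overline{R_\ell}$. As $R_\ell$ has finite rank, $\overline{R_\ell}\subseteq\overline{\cL^{\ell+m}}$ for some $m\geq 1$. Since $\overline{R_\ell f_\lambda^m}=\overline{R_\ell}$ and $\xi\mapsto\overline\xi$ is injective on $R_{\ell+m}$, we get \eqref{eq:local}.

Next, put $\cM:=(f_\lambda^m)U_A\subseteq R_m$. For $x\in U_A$ we have, in Sweedler's notation,
\[
\xi\,(\eta x)=\sum\big((\xi S(x_{(1)}))\,\eta\big)x_{(2)}.
\]
Both $R_\ell$ and $\cL^{\ell+m}$ are $U_A$-stable, so \eqref{eq:local} implies
\begin{equation}\label{eq:global}
R_\ell\,\cM\subseteq\cL^{\ell+m}.
\end{equation}
Note that $f_\mu\in\cL$ and $f_\mu^m\doteq f_{m\mu}\in\cM$ for all $\mu\in W\lambda$.

We finish with the straightening argument of standard monomial theory (compare \cite{Lit98}). The monomials $b_1^*\cdots b_n^*$ span $R_n$. If some pair $(b_k,b_{k+1})$ is not standard, Lemma~\ref{lem:paths}(1) rewrites the monomial in terms of others with the same $b_1,\dots,b_{k-1}$ and with $b_k$ of higher weight. The sequence of heights of the $\lambda-\wt b_k$ decreases lexicographically, so the process stops. Thus $R_n$ is spanned by monomials satisfying
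\[
\phi(b_1)\preceq\psi(b_1)\preceq\phi(b_2)\preceq\dots\preceq\psi(b_n).
\]
At most $\ell$ of these inequalities are strict. So at most $\ell$ factors are non-extremal, and the others form at most $\ell+1$ consecutive blocks, each a power of a single $f_\mu$. If $n\geq\ell+(\ell+1)m$, one block has length at least $m$. The monomial then lies in a product, in some order, of $\ell$ copies of $R_1$, one copy of $\cM$, and $n-\ell-m$ copies of $\cL$. By \eqref{eq:comm} and \eqref{eq:global}, it lies in $R_\ell\,\cM\,\cL^{n-\ell-m}\subseteq\cL^n$.
\end{proof}

The next proposition is an integral quantum version of a simple case of Kostant's refinement of the Parthasarathy--Ranga Rao--Varadarajan conjecture \cite{Kum88,Mat89}.

\begin{prop}\label{prop:spread}
Let $\lambda\in X_+$ and $i\in I$. Then $\kappa:=\lambda+s_i\lambda$ is dominant, and for every $\nu\in W\kappa$ there is $w\in W$ such that
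\[
\nu=w\kappa\quad\text{and}\quad\cC_\nu\subseteq\cC_{ws_i\lambda}\,\cC_{w\lambda}.
\]
\end{prop}

\begin{proof}
Put $n:=\lambda(h_i)$, so that $\kappa=2\lambda-n\alpha_i$. Then $\kappa(h_i)=0$ and $\kappa(h_j)\geq0$ for $j\neq i$.

First take $\nu=\kappa$. Let $M:=V(\lambda)\otimes V(\lambda)$ and $u:=v_{s_i\lambda}\otimes v_\lambda\in M_\kappa$. Let $U_i\subseteq U_A$ be the rank one subalgebra attached to $i$. The weight space $M_\kappa$ lies in the tensor square of the $U_i$-module $\bigoplus_kAF_i^{(k)}v_\lambda$. So $M_\kappa\subseteq U_iu$ by Lemma~\ref{lem:lus}(2) in rank one. A non-zero $U_i$-invariant of this tensor square is a highest weight vector of weight $\kappa$ in $M$. Hence Lemma~\ref{lem:lus}(1) provides a surjection $\pi\colon M[\geq\kappa]\to V(\kappa)$.

We have $M_\kappa\subseteq M[\geq\kappa]$, so $\pi(u)=av_\kappa$ for some $a\in A$. Since $U_i$ acts trivially on $v_\kappa$,
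\[
Av_\kappa=\pi(M_\kappa)\subseteq U_i\pi(u)=Aav_\kappa.
\]
Thus $a$ is a unit. For $\xi\in V(\kappa)^*$, extend $\xi\circ\pi$ to $\eta\in M^*$, again using Lemma~\ref{lem:lus}(1). Then $C(\xi,v_\kappa)\doteq C(\eta,u)\in\cC_{s_i\lambda}\cC_\lambda$.

Now suppose that the assertion holds for $\nu=w\kappa$, and that $r:=\nu(h_j)>0$. The coroot $w^{-1}h_j$ is positive on $\kappa$, so it is a positive coroot different from $h_i$. Therefore $(w\lambda)(h_j)\geq0$ and $(ws_i\lambda)(h_j)\geq0$. Given $\xi\in V(\kappa)^*$, choose $\eta\in M^*$ with
\[
C(\xi,v_\nu)=C(\eta,v_{ws_i\lambda}\otimes v_{w\lambda}).
\]
Evaluating on $xF_j^{(r)}$ for $x\in U_q$ and using \eqref{eq:move}, we obtain the assertion for $s_j\nu$, with $s_jw$ in place of $w$. Every element of $W\kappa$ is reached from $\kappa$ by such steps.
\end{proof}

From here through Theorem~\ref{th:qm}, fix an irreducible component of $\Phi$ that is not of type $B_n$ ($n\geq1$). Let $\Phi_s$ be its set of short roots, $\theta_s$ its highest short root, and $V_s:=V(\theta_s)$. The set of weights of $V_s$ is $\Phi_s\cup\{0\}$. We put
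\[
N:=\bigoplus_{\gamma\in\Phi_s}Af_\gamma\subseteq V_s^*.
\]
The set $\Phi_s$ is a root system. It is the whole component in the simply laced case, and it has type $D_n$, $D_4$, or $A_2$ for $C_n$ ($n\geq3$), $F_4$, or $G_2$, respectively. We choose $\lambda\in X_+$ as follows.
\begin{enumerate}
\item[(a)] In rank at least $3$, choose a subsystem $\{\pm\epsilon_a\pm\epsilon_b\mid1\leq a<b\leq3\}$ of type $A_3$ in $\Phi_s$, and let $\lambda$ be $W$-conjugate to
\[
2\epsilon_1=(\epsilon_1+\epsilon_2)+(\epsilon_1-\epsilon_2)=(\epsilon_1+\epsilon_3)+(\epsilon_1-\epsilon_3).
\]
Then $(\lambda,\lambda)=4$.
\item[(b)] In types $A_2$ and $G_2$, let $\lambda$ be $W$-conjugate to a sum of two short roots with inner product $1$. Then $(\lambda,\lambda)=6$, and $V(\lambda)$ has rank $10$ or $14$, respectively. All its non-zero weights have multiplicity one.
\end{enumerate}
In both cases $-w_0\lambda$ is also an allowed choice. Put $J:=\{j\in I\mid\lambda(h_j)=0\}$ and $W_J:=\langle s_j\mid j\in J\rangle$. For $\mu\in W\lambda$, put
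\[
\Omega_\mu:=\{\gamma\in\Phi_s\mid\mu-\gamma\in\Phi_s\}.
\]

\begin{lemma}\label{lem:roots}
With this notation, the following hold.
\begin{enumerate}
\item $\Omega_\lambda=W_J\theta_s$, and this is the set of weights of $V_s$ on which $(\,\cdot\,,\lambda)$ is maximal.
\item If $\mu\in W\lambda$ and $\mu(h_j)>0$, then $\gamma(h_j)\geq0$ for all $\gamma\in\Omega_\mu$, and $\gamma(h_j)=1$ for some $\gamma\in\Omega_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\gamma\in\Omega_\lambda$, then $(\gamma,\lambda)=(\lambda,\lambda)/2$, which is $2$ in case (a) and $3$ in case (b). For any $\gamma\in\Phi_s$, the integer $(\gamma,\lambda)$ is at most $\sqrt8$ or $\sqrt{12}$, respectively. So the elements of $\Omega_\lambda$ are maximizers. A maximizer that is dominant for $J$ is dominant, and hence the maximizers form the orbit $W_J\theta_s$. As $\Omega_\lambda$ is non-empty and $W_J$-stable, (1) follows.

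For (2), let $\gamma\in\Omega_\mu$ and $\delta:=\mu-\gamma\in\Omega_\mu$. Then $(\gamma,\delta)$ is $0$ in case (a) and $1$ in case (b). If $\gamma(h_j)<0$, then $\delta(h_j)\geq2$. By \eqref{eq:short} we get $\delta=\alpha_j$, and so $\gamma(h_j)=(\gamma,\delta)\geq0$, a contradiction. If neither $\gamma(h_j)$ nor $\delta(h_j)$ equals $1$, then one of $\gamma,\delta$ is $\alpha_j$ and the other is orthogonal to it. We are then in case (a), where $\mu$ is also the sum of a different unordered pair of short roots. That pair does not contain $\alpha_j$, so one of its members takes the value $1$ on $h_j$.
\end{proof}

The following proposition plays the role of \cite[Proposition 2(2)]{DD}.

\begin{prop}\label{prop:seed}
There is a $U_A$-linear map $\iota\colon V(\lambda)\to V_s\otimes V_s$ such that, with $\cL:=\iota^*(N\otimes N)$, the following hold for all $\mu\in W\lambda$.
\begin{enumerate}
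\item $\iota(v_\mu)=\sum_{\gamma\in\Omega_\mu}a_{\mu,\gamma}\,v_\gamma\otimes v_{\mu-\gamma}$, where every $a_{\mu,\gamma}$ is a unit of $A$.
\item $\cL$ contains $f_\mu$. It detects $F_jv_\mu$ if $\mu(h_j)>0$, and it detects $E_jv_\mu$ if $\mu(h_j)<0$.
\item $\cL$ is a graded $U_A$-submodule of $V(\lambda)^*$.
\end{enumerate}
\end{prop}

\begin{proof}
To prove (1), let $M$ be the $\Q(q)$-span of the $v_\gamma$ with $\gamma\in\Omega_\lambda$. By Lemma~\ref{lem:roots}(1), $M$ is killed by $E_i$ for $i\notin J$, and it is a simple module for the subalgebra generated by $E_j,F_j,K_j^{\pm1}$ ($j\in J$). The involution $\gamma\mapsto\lambda-\gamma$ of $\Omega_\lambda$ negates the values on the $h_j$ ($j\in J$), so this simple module is self-dual. Hence $M\otimes M$ contains a non-zero invariant $u$ of that subalgebra. A weight occurring in $u$ lies in $\lambda+\sum_{j\in J}\Z\alpha_j$ and vanishes on these $h_j$, so it equals $\lambda$. Thus
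\[
u=\sum_{\gamma\in\Omega_\lambda}a_\gamma\,v_\gamma\otimes v_{\lambda-\gamma}
\]
is a highest weight vector of weight $\lambda$.

For $j\in J$ and $\gamma\in\Omega_\lambda$, we have $\gamma\neq\pm\alpha_j$, so $\gamma(h_j)\in\{0,\pm1\}$. If $\gamma(h_j)=1$, the coefficient of $v_\gamma\otimes v_{\lambda-\gamma+\alpha_j}$ in $E_ju=0$ gives $a_{s_j\gamma}\doteq a_\gamma$. Since $W_J$ is transitive on $\Omega_\lambda$, we may rescale $u$ so that all $a_\gamma$ are units of $A$. Define $\iota$ by $\iota(v_\lambda)=u$. This gives (1) for $\mu=\lambda$. By Lemma~\ref{lem:roots}(2) and \eqref{eq:move}, statement (1) passes from $\mu$ to $s_j\mu$ whenever $\mu(h_j)>0$, so it holds in general.

For (2), the inclusion $f_\mu\in\cL$ is immediate from (1). If $\mu(h_j)>0$, choose $\gamma\in\Omega_\mu$ with $\gamma(h_j)=1$. Then $\gamma-\alpha_j$ lies in $\Phi_s$, but not in $\Omega_\mu$, by Lemma~\ref{lem:roots}(2). Therefore
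\[
(f_{\gamma-\alpha_j}\otimes f_{\mu-\gamma})\big(F_j\iota(v_\mu)\big)\doteq a_{\mu,\gamma}.
\]
If $\mu(h_j)<0$, the same argument applies with $\gamma(h_j)=-1$ and $f_{\gamma+\alpha_j}\otimes f_{\mu-\gamma}$, because $\Omega_\mu=s_j\Omega_{s_j\mu}$.

We turn to (3). For $\alpha_i\in\Phi_s$, put $\tau_i:=f_{\alpha_i}E_i=f_{-\alpha_i}F_i\in(V_s)^*_0$. These are the only ways in which a divided power $E_j^{(a)}$ or $F_j^{(a)}$ takes some $f_\gamma$ to weight zero. Hence
\[
D:=N+\sum_{\alpha_i\in\Phi_s}A\tau_i
\]
is a $U_A$-submodule of $V_s^*$. Consider the graded $A$-module $Z:=N\otimes N+\ker\iota^*$. It suffices to prove $D\otimes D\subseteq Z$, since then $\cL=\iota^*(D\otimes D)$. For $\alpha_i,\gamma\in\Phi_s$, let $P(i,\gamma)$ be the statement that $\tau_i\otimes f_\gamma$ and $f_\gamma\otimes\tau_i$ both lie in $Z$. We write out the arguments for $\tau_i\otimes f_\gamma$; they are the same for the other order.

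\emph{Step 1: $P(i,\gamma)$ holds if $(\alpha_i,\gamma)=\pm1$.} Suppose that $(\alpha_i,\gamma)=1$, and put $\mu:=\gamma+\alpha_i$. We have
\[
(f_{\alpha_i}\otimes f_\gamma)E_i\in\tau_i\otimes f_\gamma+N\otimes N.
\]
If $\mu$ is not a weight of $V(\lambda)$, the left side lies in $\ker\iota^*$ and we are done. Otherwise, since $(\mu,\mu)=6$, we are in case (b) and $\mu\in W\lambda$. Then $V(\lambda)_\gamma$ has rank one, and $\cL$ detects its element $F_iv_\mu$. So $\cL$ contains $V(\lambda)^*_\gamma$, and $Z$ contains every functional of weight $\gamma$. If $(\alpha_i,\gamma)=-1$, argue in the same way with $(f_{-\alpha_i}\otimes f_\gamma)F_i$, $\mu=\gamma-\alpha_i$, and $E_iv_\mu$.

\emph{Step 2: $P(i,\gamma)$ holds for all $\gamma$.} Let $\gamma$ and $\gamma'=\gamma-\alpha_j$ both lie in $\Phi_s$, so that $\gamma'=s_j\gamma$. We claim that $Z_\gamma E_j\subseteq Z$. Let $\delta,\delta'\in\Phi_s$ have sum $\gamma$. Then $(f_\delta\otimes f_{\delta'})E_j\in N\otimes N$ unless $\{\delta,\delta'\}=\{\alpha_j,\gamma'\}$. In that case $\alpha_j\in\Phi_s$ and $(\alpha_j,\gamma')=-1$. The one additional term is then a multiple of $\tau_j\otimes f_{\gamma'}$ or $f_{\gamma'}\otimes\tau_j$, which lies in $Z$ by Step~1. As $\ker\iota^*$ is a submodule, the claim follows. Since
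\[
(\tau_i\otimes f_\gamma)E_j\in\tau_i\otimes f_{\gamma'}+N\otimes N,
\]
we see that $P(i,\gamma)$ implies $P(i,\gamma')$. Using $F_j$ and $-\alpha_j$ instead gives the converse.

By \eqref{eq:short}, every positive root in $\Phi_s$ is joined to $\theta_s$ by such steps, and every negative one to $-\theta_s$. As $\Phi_s$ is a single $W$-orbit containing a subsystem $A_2$, some $\gamma\in\Phi_s$ has $(\alpha_i,\gamma)=1$. Step~1 gives $P(i,\gamma)$ and $P(i,-\gamma)$, and Step~2 follows.

\emph{Step 3: $\tau_i\otimes\tau_j\in Z$.} If two roots have sum $\alpha_j$, neither of them is $\alpha_j$. Therefore $Z_{\alpha_j}E_j\subseteq Z$. By Step~2, $Z$ contains $(\tau_i\otimes f_{\alpha_j})E_j$, which lies in $\tau_i\otimes\tau_j+N\otimes N$.
\end{proof}

\begin{remark}
The submodule $\cL$ can be proper. In type $C_n$ at $q=1$, the map $\iota$ comes from the action of $\mathfrak{sp}_{2n}$ on $V_s$. The zero-weight part of $\cL$ then gives the root lattice, which has index two in the weight lattice. This is why we pass to Cartan powers.
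\end{remark}

\begin{theorem}\label{th:qm}
Let $V_s$ be the quasi-minuscule module of an irreducible component of $\Phi$ that is not of type $B_n$ $(n\geq1)$. Then every $C(\xi,v)$ with $\xi\in V_s^*$ and $v\in V_s$ is a non-commutative polynomial over $\Z[q,q^{-1}]$ in the generalized minors of $V_s$.
\end{theorem}

\begin{proof}
Let $\cS$ be the $A$-algebra generated by the $\Delta_{\gamma,\delta}$ with $\gamma,\delta\in\Phi_s$, and put
\[
\Gamma:=\{\nu\in X_+\mid\cC_\mu\subseteq\cS\text{ and }\cC_{-\mu}\subseteq\cS\text{ for all }\mu\in W\nu\}.
\]
Let $\lambda$, $\iota$, and $\cL$ be as in Proposition~\ref{prop:seed}. For $\eta\in N\otimes N$ and $\mu\in W\lambda$, part (1) of that proposition gives
\[
C(\iota^*\eta,v_\mu)=C(\eta,\iota(v_\mu))\in\cS.
\]
By parts (2) and (3), Proposition~\ref{prop:ample} applies to $\cL$. With \eqref{eq:cartan}, it shows that $\cC_{n\mu}\subseteq\cS$ for all large $n$. The same holds for $-w_0\lambda$, so $n\lambda\in\Gamma$ for large $n$.

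By \eqref{eq:cartan} and Proposition~\ref{prop:spread}, applied to a weight and to its image under $-w_0$, the set $\Gamma$ is closed under addition and under $\nu\mapsto\nu+s_i\nu$. If $\nu\in\Gamma$ and $\nu(h_i)>0$, then $2\nu+s_i\nu\in\Gamma$ is positive on every $h_j$ on which $\nu$ is positive, and also on every $h_j$ with $j$ adjacent to $i$. The Dynkin diagram of our component is connected. So there is $\nu\in\Gamma$ with $\nu(h_j)\geq1$ for all nodes $j$ of the component.

A zero-weight vector $z\in V_q(\theta_s)$ is killed by $E_j^{(a)}$ and $F_j^{(a)}$ for $a\geq2$, and for $a\geq1$ if $j$ is outside the component. Lemma~\ref{lem:columns} therefore shows that, for any functional $\xi$ on $V_q(\theta_s)$,
\begin{equation}\label{eq:zero}
C(\xi,z)\in\cO_A(G)\quad\Longrightarrow\quad C(\xi,z)\in\cC_{-\nu}\cC_\nu\subseteq\cS.
\end{equation}

It remains to treat coefficients of row weight zero. The map $g\mapsto g\circ S$ is an anti-automorphism of $\cO_A(G)$ that exchanges and negates the row and column weights. Since $V_q(\theta_s)$ is self-dual, it takes matrix coefficients of $V_q(\theta_s)$ to matrix coefficients of $V_q(\theta_s)$. Thus $\Delta_{\gamma,\delta}\circ S$ is a scalar multiple of $\Delta_{-\delta,-\gamma}$. Both functionals map $U_A$ onto $A$, so the scalar is a unit of $A$. The anti-automorphism therefore maps $\cS$ onto itself. If $g$ is a coefficient of $V_s$ of row weight zero, then $g\circ S\in\cS$ by \eqref{eq:zero}, and hence $g\in\cS$.
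\end{proof}

We can now prove the theorem stated in the introduction.

\begin{cor}[= Theorem~\ref{th:main}]
Let $\Bbbk$ be a non-zero commutative $A$-algebra. Generalized minors generate $\cO_\Bbbk(G)$ over $\Bbbk$ if and only if $G$ has no direct factor $\mathrm{SO}_{2n+1}$ with $n\geq1$.
\end{cor}

\begin{proof}
Suppose that $G$ has no such factor, so that no coroot lies in $2Y$. It suffices to treat $\Bbbk=A$. Let $\Lambda$ be the set of $\lambda\in X_+$ such that all matrix coefficients of $V(\lambda)$ lie in the $A$-algebra generated by the minors. Every homogeneous element of $\cO_A(G)$ satisfies the hypothesis of Lemma~\ref{lem:columns} for suitable large $\lambda$ and $\lambda'$. So we must show that $\Lambda=X_+$.

By Lemma~\ref{lem:lus}(1), if $\lambda_1,\dots,\lambda_r\in\Lambda$, then $\Lambda$ contains the highest weight of every constituent of $V_q(\lambda_1)\otimes\dots\otimes V_q(\lambda_r)$. These weights are the same as for the complex group $G$. Clearly $\Lambda$ contains every minuscule weight $\varpi$, by which we mean that all weights of $V(\varpi)$ are extremal. Each coset of $Q$ in $X$ contains such a weight.

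We claim that the highest short root $\theta_s$ of each component lies in $\Lambda$. Outside type $B_n$, this is Theorem~\ref{th:qm}. For a component of type $B_n$, let $\alpha_i$ be its short simple root. Then $h_i$ is even on $Q$ but not on $X$, so some minuscule $\varpi$ has $\varpi(h_i)$ odd. Its restriction to this component is the spin weight. Hence $V_q(\theta_s)$ occurs in $V_q(\varpi)\otimes V_q(-w_0\varpi)$, proving the claim.

The direct sum of the complex representations with these highest weights $\theta_s$ is a faithful self-dual representation of the adjoint group of $G$. Its tensor powers contain every simple representation of that group, so $Q\cap X_+\subseteq\Lambda$. For arbitrary $\lambda\in X_+$, choose a minuscule $\varpi\in\lambda+Q$. Then $V_q(\lambda)$ occurs in
\[
V_q(\varpi)\otimes\big(V_q(-w_0\varpi)\otimes V_q(\lambda)\big),
\]
and the second factor has all its weights in $Q$. Thus $\lambda\in\Lambda$.

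Conversely, suppose that $h_i\in2Y$ for some $i$. Let $Q'\subseteq Q$ be the subgroup of elements in which $\alpha_i$ has even coefficient. Then $\mu-s_j\mu\in Q'$ for all $\mu\in X$ and $j\in I$, so $W$-conjugate weights are congruent modulo $Q'$. Grade $\cO_\Bbbk(G)$ by column weight minus row weight. The algebra generated by the minors is concentrated in degrees belonging to $Q'$. On the other hand, if $\lambda\in X_+$ and $\lambda(h_i)>0$, then $V(\lambda)_{\lambda-\alpha_i}=AF_iv_\lambda$. So there is an element of $\cO_A(G)$ of degree $\alpha_i\notin Q'$ that takes the value $1$ on $F_i$. Its image in $\cO_\Bbbk(G)$ is non-zero and is not a polynomial in minors.
\end{proof}

\begin{remark}
Only the minors of minuscule and quasi-minuscule modules are used. In types $G_2$, $F_4$, and $E_8$ we have $X=Q$, so the minors of $V_s$ alone generate $\cO_A(G)$.
\end{remark}

\begin{cor}\label{cor:cluster}
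Let $G$ be simply connected and simple. Then
\[
\cO_\Bbbk(G)=\mathcal{A}=\mathcal{U}
\]
holds for the Berenstein--Zelevinsky quantum seeds over $\Bbbk=\Z[q^{\pm1/2}]$, and for the Berenstein--Fomin--Zelevinsky seeds over $\Bbbk=\Z$ with $q=1$. Here the seeds are attached to reduced words for $(w_0,w_0)$, and the frozen variables are not inverted.
\end{cor}

\begin{proof}
We follow the deduction in \cite{Oya,OQY}. In both cases, $\mathcal{A}\subseteq\mathcal{U}=\cO_\Bbbk(G)$ by the Laurent phenomenon and \cite[Theorems A and C]{OQY}. By \eqref{eq:cartan}, every generalized minor is, up to a unit, a product of minors $\Delta_{u\varpi_i,w\varpi_i}$ with $u,w\in W$ and $\varpi_i$ fundamental. In the convention of \cite{QY}, such a minor belongs to the seed of any reduced word for $(w_0,w_0)$ that begins with a reduced word for $(u,w_0w)$. All these seeds are mutation equivalent by \cite[Theorem A]{QY}, and so are their specializations at $q=1$. Hence $\mathcal{A}$ contains all generalized minors, and Theorem~\ref{th:main} gives $\cO_\Bbbk(G)\subseteq\mathcal{A}$.
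\end{proof}

\end{document}
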